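# Optimal quantum light for multiphoton ionization of extended samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We optimize the two-photon ionization yield of a dilute cloud of radius $R$ over all quantum states of narrowband light with wave number $k$. For independent photons the yield has a ceiling that no focusing overcomes. Counterpropagating momentum-entangled pairs exceed it by a factor proportional to $kR$, and we prove that this growth is optimal. With $N$ photons, the best possible advantage is of order $1+kR/N$. For a sodium cloud of radius 100 μm, an explicit pair state gives at least 325 times the yield of optimally focused light and $6\times10^5$ times that of collimated Gaussian photons. A Landau–Yang rule selects the multipole channels that share this enhancement.

---

*Introduction.—* Thin nonlinear films and metasurfaces generate photon pairs without longitudinal phase matching. The pairs cover a wide range of angles [1,2], and the two photons can leave on opposite sides of the source [3]. Photon correlations have long been expected to assist two-photon processes [4–6], and for spectral entanglement both bounds and optimal states are known [7,8]. For momentum entanglement, Kosheleva *et al.* [9] predicted a gain of more than two orders of magnitude in the cross section of resonance-enhanced multiphoton ionization (REMPI). Their pairs propagate forward in one plane, and their reference is a pair of collimated Gaussian photons. The gain saturates for thin crystals, which they interpret as the limit of momentum entanglement.

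A classical beam, however, can be focused. Tsang proved that the absorption rate at a single point is maximized by independent photons, which excludes a local advantage from momentum entanglement [10]. An ionization experiment instead counts the ions from the whole sample. Earlier studies of spatial excitation profiles concern particular forward-propagating states [5,11,12]. To our knowledge, the optimum of the total yield over all states has not been determined.

In this Letter, we solve this problem for large clouds, including all propagation directions and polarizations. Momentum entanglement beats the best classical illumination by a factor that grows without bound with the size of the cloud. We find the optimal growth at every photon number and identify the channels in which it occurs. All results are analytical, and the proofs are given in the supplementary material (SM).

*Total REMPI yield.—* As in Ref. [9], we use lowest-order perturbation theory in free space. The atoms are at rest at random positions in an optically thin cloud of density $\varrho(\mathbf r)=\varrho_0e^{-r^2/R^2}$, with $kR\ge2$. The bandwidth is much smaller than $c/R$.

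A photon is described by a normalized transverse field $v(\mathbf n)$ on the sphere of directions. It may occupy $M$ temporal modes, and $M=1$ corresponds to the fixed pulse shape of Ref. [9]. An atom at $\mathbf r$ responds to the multipole amplitudes

$$
(A_{\mathbf r}v)_a=\int d\mathbf n\,e^{ik\mathbf n\cdot\mathbf r}\,\mathbf X_a^*(\mathbf n)\cdot v(\mathbf n),\qquad a=1,\dots,d. \tag{1}
$$

The orthonormal vector harmonics $\mathbf X_a$ form complete electric or magnetic multiplets, with $d=3$ for the dipole channel. The mean number of ions $Y$ is the expectation value of (SM Sec. A)

$$
\hat Y=\sum_{i<j}h_{ij},\qquad h=\int d^3r\,\varrho\,(A_{\mathbf r}\otimes A_{\mathbf r})^\dagger\,W\,(A_{\mathbf r}\otimes A_{\mathbf r}), \tag{2}
$$

where the sum runs over pairs of photons. The nonzero matrix $W\ge0$ acts on symmetric two-photon amplitudes and contains all atomic properties, including resonances. Its largest eigenvalue $p$ is the highest probability with which one pair can ionize one atom.

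*Classical ceiling.—* Let $Q_N$ be the supremum of $Y$ over all $N$-photon states. Let $C_N=\binom N2C_2$ be the supremum over $N$ independent photons in a common, arbitrarily shaped mode. Every mixture of coherent states then obeys $Y\le\frac12C_2\langle N(N-1)\rangle$. Foschi's sharp Fourier extension inequality [13] implies

$$
C_2\le Y_0\equiv\frac{\pi^2d^2}{4}\,\frac{p\varrho_0}{k^3}. \tag{3}
$$

This holds for a sample of any size and shape with density at most $\varrho_0$. Two independent photons in different modes give at most $2Y_0$.

*Counterpropagating photon pairs.—* In a large cloud, pair amplitudes interfere only if they have nearly the same total wave vector $\mathbf K=k(\mathbf n_1+\mathbf n_2)$. The density of such pairs of directions is

$$
\int d\mathbf n_1d\mathbf n_2\,\delta(\mathbf K-k\mathbf n_1-k\mathbf n_2)=\frac{2\pi}{k^2K},\qquad K<2k. \tag{4}
$$

It diverges at $K=0$, a value shared by all antipodal pairs $(\mathbf n,-\mathbf n)$. By Eq. (3), independent photons cannot profit from this divergence. Entangled photons can, down to $K\sim1/R$. We find (SM Sec. B)

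$$
Q_2=\left[\Lambda\,kR+O(1)\right]Y_0. \tag{5}
$$

The constant $\Lambda$, given exactly in Eq. (B2), is positive if and only if some pair of counterpropagating plane waves can ionize the atom. For the dipole channel with $M=1$, every material satisfies

$$
0.171<\frac{7\sqrt3}{40\sqrt\pi}\le\Lambda\le\frac{2}{3\sqrt\pi}<0.377. \tag{6}
$$

The lower bound comes from the two-photon amplitude

$$
F(\mathbf n_1,\mathbf n_2)\propto e^{-K^2R^2/8}\;\Pi(\mathbf n_1)\,S\,\Pi(\mathbf n_2). \tag{7}
$$

Here $\Pi(\mathbf n)$ is the transverse projector, and the symmetric polarization tensor $S$ is a top eigenvector of $W$. This state has $Y\ge0.171\,[kR-2/(kR)]\,Y_0$.

There is no conflict with Ref. [10]. The pair ionizes each atom with a probability of order $p/(kR)^2$, far below the value at a tight focus. It does so throughout a volume $R^3$, whereas the focus fills only $k^{-3}$.

*Enhancement ratio at any photon number.—* For every $N\ge2$ and every channel, we prove (SM Sec. C)

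$$
0\le Q_N-\lfloor N/2\rfloor Q_2\le C\,N^2\ln(kR)\,Y_0, \tag{8}
$$

$$
0\le Q_N-C_N\le\sqrt{\frac{M}{\pi d}}\;N\,kR\,Y_0, \tag{9}
$$

where $C$ depends only on the multipoles involved.

Suppose $\Lambda>0$. For $N\ll kR/\ln(kR)$, Eq. (8) shows that repeated creation of the optimal pair is asymptotically optimal. Such states are the photon-number components of a multimode squeezed vacuum. For $N\gg kR$, Eq. (9) shows that independent photons are asymptotically optimal. Uniformly in $N$ and $R$,

$$
\frac{Q_N}{C_N}\asymp1+\frac{kR}{N}, \tag{10}
$$

where $\asymp$ means equality up to factors that depend only on the channel and the temporal modes.

We also obtain a bound for an arbitrary state, with any photon statistics and any $M$:

$$
Y\le Y_0\left[\frac{\langle N(N-1)\rangle}{2}+\frac{kR}{\sqrt\pi\,d}\,\langle N\rangle\right]. \tag{11}
$$

It has the familiar quadratic-plus-linear form of entangled two-photon absorption [4], now as a universal inequality. Within the narrowband regime it includes the spatio-temporal entanglement proposed in Ref. [9]. Additional temporal modes can increase $p$, but they cannot improve the growth with $R$.

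*Symmetry and higher multipoles.—* Consider an $s$ electron that is excited by an electric $2^\ell$-pole transition and then ionized by a dipole transition. Let $M=1$ and let the fine structure be unresolved, so that spin is a spectator. For photons $(\mathbf n,\mathbf e)$ and $(-\mathbf n,\mathbf e')$, the two orders of absorption combine to the angular function (SM Sec. D)

$$
\left[1-(-1)^\ell\right](\mathbf e\cdot\hat{\mathbf x})(\mathbf e'\cdot\hat{\mathbf x})\,P_\ell'(\mathbf n\cdot\hat{\mathbf x}), \tag{12}
$$

where $\hat{\mathbf x}$ is the direction of the electron coordinate and $P_\ell$ is a Legendre polynomial. Thus Eq. (10) holds for the dipole, the octupole and all other odd $\ell$. For even $\ell$ we have $\Lambda=0$, and $Q_N/C_N$ stays bounded for all $N$ and $R$.

The cancellation is an instance of the Landau–Yang rule [14], which also governs atomic two-photon transitions [15]. The simulations of Ref. [9] show the same odd–even ordering. They select one fine-structure level, so Eq. (12) does not apply to them quantitatively.

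For ionization by three or more photons, the analogue of Eq. (4) has no divergence and the advantage is again bounded (SM Sec. D). Unbounded enhancement is therefore specific to two-photon ionization.

*Quantum-enhanced yield in sodium.—* For the $3S_{1/2}$–$4P_{3/2}$ resonance studied in Ref. [9], $k=19.02\ \mu\text{m}^{-1}$. The ratio reported there refers to one atom and contains a state-dependent effective volume. To compare like with like, we evaluate all states in the same cloud, with $R=100\ \mu$m and a common pulse shape (SM Secs. B and E).

| Two-photon state | $Y/Y_0$ |
|---|---|
| Gaussian reference of Ref. [9], waist 50 μm | $\lesssim5.3\times10^{-4}$ |
| Entangled pairs of Ref. [9], any crystal length and pump waist | $\le1.3$ |
| Independent photons in the best common mode | $\le1$ |
| Counterpropagating pair, Eq. (7) | $\ge325$ |
| Any state | $\le716$ |

The state (7) thus exceeds the thin-crystal plateau of Ref. [9] by a factor of at least 250 in total yield. These ratios require no atomic structure calculation.

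Illumination from all directions is not necessary. Take a film much thinner than the wavelength, pumped with waist $\Omega_p$. Let ideal optics of half-angle $\theta_0$ image its emission from both faces, at unit magnification, into a vapor much larger than $\Omega_p/\theta_0$. Half of the pairs then counterpropagate. For $1/(k\Omega_p)\ll\theta_0\ll1$ they contribute, to leading order,

$$
\frac{Y}{Y_0}=\frac{8}{3\pi^{3/2}}\,\frac{p_y}{p}\,\theta_0\,k\Omega_p. \tag{13}
$$

Here $p_y$ is the expectation value of $W$ for two $y$-polarized photons, and $p_y\ge p/3$ for unpolarized atoms. With $\theta_0=0.3$ and $\Omega_p=50\ \mu$m, the right side is about $137\,p_y/p$.

*Conclusion.—* Momentum entanglement can raise the total two-photon ionization yield arbitrarily far above its classical optimum. The resource is a coherent superposition of counterpropagating pairs, which nanoscale sources can emit. Equations (5), (8) and (9) give the leading term of the quantum optimum outside the window $kR/\ln(kR)\lesssim N\lesssim kR$. Inside that window we have determined it only up to a constant factor. All comparisons assume the same sample, the same photon number and lossless delivery, so they are most relevant when the photon dose is limited.

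---

# Supplementary material

Throughout, $C$ denotes constants that depend only on the multipoles in Eq. (1).

## A. The yield operator and two basic estimates

Let $\alpha$ label a multipole together with a temporal mode, so that it takes $dM$ values. Orthonormality gives $A_{\mathbf r}A_{\mathbf r}^\dagger=1$, and hence $P_{\mathbf r}=A_{\mathbf r}^\dagger A_{\mathbf r}$ is a projector. The corresponding annihilation operators satisfy

$$
[\hat a_{\mathbf r\alpha},\hat a^\dagger_{\mathbf r'\beta}]=G_{\alpha\beta}(\mathbf r-\mathbf r'),\qquad G(\mathbf r-\mathbf r')=A_{\mathbf r}A_{\mathbf r'}^\dagger .
$$

The second-order absorption amplitude is bilinear in the field. Expanded in multipoles about the atom, it reads $2^{-1/2}\sum T_{f,\alpha\beta}\hat a_{\mathbf r\alpha}\hat a_{\mathbf r\beta}$ for the final state $f$. The matrix $T$ is symmetric in $\alpha,\beta$ and independent of $\mathbf r$. Different $f$ and different atoms give orthogonal final states, so

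$$
\hat Y=\sum_x\hat b_x^\dagger\hat b_x,\qquad \hat b_x=\sqrt{\varrho(\mathbf r)/2}\,\sum_{\alpha\beta}T_{f,\alpha\beta}\,\hat a_{\mathbf r\alpha}\hat a_{\mathbf r\beta}, \tag{A1}
$$

where $x=(\mathbf r,f)$ and $\sum_x=\int d^3r\sum_f$. This is Eq. (2) with $W=T^\dagger T$. Since only $W$ enters, we may take $T=W^{1/2}$.

The transverse matrix $\sum_a\mathbf X_a(\mathbf n)\mathbf X_a(\mathbf n)^\dagger$ is covariant under rotations and reflections, and its trace integrates to $d$. Therefore

$$
\sum_a\mathbf X_a\mathbf X_a^\dagger=m\,\Pi(\mathbf n),\qquad m=\frac d{8\pi}. \tag{A2}
$$

The components $u_\alpha$ of $\mathbf X_a^*\cdot v$ thus obey $\sum_\alpha|u_\alpha|^2=m|v|^2$. Also, $\mathcal D_{ab}(\mathbf n)=\mathbf X_a^*\cdot\mathbf X_b/m$ is the projector onto the multipole amplitudes of plane waves along $\mathbf n$, and

$$
G(\mathbf s)=m\int d\mathbf n\,e^{ik\mathbf n\cdot\mathbf s}\,\mathcal D(\mathbf n),\qquad \|G(\mathbf s)\|\le\frac{C}{1+ks}. \tag{A3}
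$$

The inequality holds because $\mathcal D$ is polynomial in $\mathbf n$, which makes $G$ a finite combination of spherical Bessel functions. For the dipole channel, $\mathcal D=\Pi$.

*Proof of Eq. (3).—* Foschi's theorem [13] states that $\mathcal Eu(\mathbf x)=\int d\mathbf n\,e^{i\mathbf n\cdot\mathbf x}u(\mathbf n)$ satisfies

$$
\|\mathcal Eu\|_{L^4(\mathbb R^3)}\le2\pi\|u\|_{L^2(S^2)}
$$

for every complex function $u$. For $I_v(\mathbf r)=|A_{\mathbf r}v|^2$, the triangle inequality gives

$$
\|I_v\|_{L^2}\le k^{-3/2}\sum_\alpha\|\mathcal Eu_\alpha\|_{L^4}^2\le(2\pi)^2m\,k^{-3/2}.
$$

The yield of $v\otimes v$ is therefore at most $p\varrho_0\int I_v^2\le(2\pi)^4m^2p\varrho_0/k^3=Y_0$. For a normalized symmetrized product of $v$ and $w$, it is at most $2p\varrho_0\int I_vI_w\le2Y_0$.

Conversely, tensor squares span the symmetric subspace, so $W\ne0$ implies $C_2>0$. Since $C_2$ is nondecreasing in $R$, the ratio $C_2/Y_0$ is bounded below uniformly for $kR\ge2$.

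*One-photon estimate.—* We also need an explicit bound of Agmon–Hörmander type [16] on $\mathcal L=\|\int d^3r\,\varrho P_{\mathbf r}\|$. As a quadratic form in $u_\alpha$, the integral $\int\varrho I_v$ has the positive kernel

$$
\varrho_0\pi^{3/2}R^3\,e^{-k^2R^2|\mathbf n-\mathbf n'|^2/4}.
$$

Its integral over $\mathbf n'$ is at most $4\pi^{5/2}\varrho_0R/k^2$. Schur's test gives, for every $R>0$ and every center of the cloud,

$$
\mathcal L\le\frac{d\,\pi^{3/2}}2\,\frac{\varrho_0R}{k^2},\qquad\text{that is,}\qquad p\mathcal L\le\frac{2kR}{\sqrt\pi\,d}\,Y_0. \tag{A4}
$$

## B. The optimum for two photons

Write $h=\mathcal B^\dagger\mathcal B$ with $(\mathcal BF)(\mathbf r)=\sqrt\varrho\,W^{1/2}(A_{\mathbf r}\otimes A_{\mathbf r})F$. Then $Q_2=\|\Gamma\|$, where $\Gamma=\mathcal B\mathcal B^\dagger$ has the kernel

$$
\sqrt{\varrho(\mathbf r)\varrho(\mathbf r')}\;W^{1/2}\,(G\otimes G)(\mathbf r-\mathbf r')\,W^{1/2}.
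$$

At fixed $\mathbf K$, the directions are $\mathbf n_{1,2}=\mathbf K/2k\pm\sqrt{1-K^2/4k^2}\,\mathbf n$, with $\mathbf n$ on the unit circle perpendicular to $\mathbf K$. Denote the uniform average over this circle by $\langle\cdot\rangle_{\mathbf K}$. Equation (4) follows because $\mathbf n_1\cdot\mathbf n_2=K^2/2k^2-1$ is uniformly distributed on $[-1,1]$. Inserting Eq. (A3), we obtain

$$
\begin{aligned}
\Gamma&=Y_0\,e^{-r^2/2R^2}\,\frac kK\,\mathcal M(\mathbf K)\,e^{-r^2/2R^2},\qquad\mathbf K=-i\nabla,\\
\mathcal M(\mathbf K)&=p^{-1}W^{1/2}\langle\mathcal D(\mathbf n_1)\otimes\mathcal D(\mathbf n_2)\rangle_{\mathbf K}W^{1/2},
\end{aligned}\tag{B1}
$$

with $\mathcal M=0$ for $K>2k$.

Let $\mathcal M_0(\hat{\mathbf K})$ be the same expression with $\mathbf n_{1,2}=\pm\mathbf n$. Smoothness of $\mathcal D$ gives $\|\mathcal M-\mathcal M_0\|\le CK/k$ for $K\le2k$. The same estimate holds for $K>2k$ because $\|\mathcal M_0\|\le1$. Replacing $\mathcal M$ by $\mathcal M_0$ therefore changes $\Gamma$ by at most $CY_0$ in norm. Rescaling $\mathbf r=R\mathbf x$ proves Eq. (5), with

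$$
\Lambda=\left\|e^{-x^2/2}\,\frac{\mathcal M_0(\hat{\mathbf q})}{q}\,e^{-x^2/2}\right\|,\qquad\mathbf q=-i\nabla_{\mathbf x}. \tag{B2}
$$

Since $h\le p\,(\int\varrho P_{\mathbf r})\otimes1$, we have $Q_2\le p\mathcal L$. By Eq. (A4), $\Lambda\le2/(\sqrt\pi d)$. This gives the upper bounds in Eq. (6) and in the last row of the table.

The matrix $\mathcal M_0$ is nonnegative and continuous, and multiplication by a Gaussian has dense range. Hence $\Lambda=0$ exactly when $W^{1/2}[\mathcal D(\mathbf n)\otimes\mathcal D(-\mathbf n)]=0$ for every $\mathbf n$. This is the criterion stated after Eq. (5).

*The dipole channel.—* Let $M=1$, $WS=pS$ and $\operatorname{tr}S^\dagger S=1$. We use the unit trial vector

$$
\xi(\mathbf r)=(3/\pi R^2)^{3/4}e^{-3r^2/2R^2}S.
$$

It is radial, so only the rotational average of $\|\Pi(\mathbf n_1)S\Pi(\mathbf n_2)\|_{\rm HS}^2$ enters $\langle\xi,\Gamma\xi\rangle$. If $\gamma$ is the angle between the two directions, isotropy gives

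$$
\overline{n_{1i}n_{1j}n_{2k}n_{2l}}=\frac{2-\cos^2\gamma}{15}\,\delta_{ij}\delta_{kl}+\frac{3\cos^2\gamma-1}{30}\,(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}).
$$

With $\tau=|\operatorname{tr}S|^2\le3$ and $\sin^2\gamma\le K^2/k^2$, the required average is

$$
\frac13+\overline{|\mathbf n_1^{T}S\mathbf n_2|^2}=\frac{14+2\tau-(1+3\tau)\sin^2\gamma}{30}\ge\frac7{15}\left(1-\frac{K^2}{2k^2}\right).
$$

The last expression is negative for $K>2k$, so it is a valid lower bound there too.

The function $e^{-r^2/2R^2}\xi$ has squared norm $3\sqrt3/8$. Its momentum distribution is proportional to $e^{-K^2R^2/4}$, with $\langle K^{-1}\rangle=R/\sqrt\pi$ and $\langle K\rangle=4/(\sqrt\pi R)$. Thus

$$
\langle\xi,\Gamma\xi\rangle\ge\frac{7\sqrt3}{40\sqrt\pi}\left(kR-\frac2{kR}\right)Y_0. \tag{B3}
$$

The state $\mathcal B^\dagger\xi$ is Eq. (7). After normalization, its yield is $\langle\xi,\Gamma^2\xi\rangle/\langle\xi,\Gamma\xi\rangle\ge\langle\xi,\Gamma\xi\rangle$. This completes the proof of Eq. (6).

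## C. The optimum for $N$ photons

*Lower bound in Eq. (8).—* The operator $h$ has finite trace and therefore a normalized top eigenvector $F$. Let $\hat B^\dagger=2^{-1/2}\sum F_{ij}\hat a_i^\dagger\hat a_j^\dagger$ in an orthonormal basis of modes. From $h\ge Q_2|F\rangle\langle F|$ we get $\hat Y\ge Q_2\hat B^\dagger\hat B$. Moreover,

$$
[\hat B,\hat B^\dagger]=1+2\sum_{ij}(FF^\dagger)_{ij}\,\hat a_i^\dagger\hat a_j\ge1.
$$

Let $\phi_j\propto(\hat B^\dagger)^j\phi_0$ be normalized, where $\phi_0$ contains zero or one photon. Then

$$
\|\hat B\phi_j\|^2\ge|\langle\phi_{j-1},\hat B\phi_j\rangle|^2=\|\hat B^\dagger\phi_{j-1}\|^2\ge\|\hat B\phi_{j-1}\|^2+1.
$$

Hence $\phi_j$ has yield at least $jQ_2$.

*Upper bound in Eq. (8).—* We reorder the pair operators, a standard device in bounds on two-body operators (see, e.g., Ref. [17] for fermions). An operator and its adjoint have the same norm, so Eq. (A1) gives

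$$
Q_N=\sup\sum_{x,y}\langle\Phi_x,\hat b_x\hat b_y^\dagger\Phi_y\rangle,
$$

where the $\Phi_x$ are $(N-2)$-photon vectors with $\sum_x\|\Phi_x\|^2=1$. Normal ordering produces terms with two, zero and one contractions.

The term with two contractions is $\sum\Gamma_{xy}\langle\Phi_x,\Phi_y\rangle\le Q_2$.

The term with none is bounded by the Cauchy–Schwarz inequality:

$$
\sum_{x,y}\langle\hat b_y\Phi_x,\hat b_x\Phi_y\rangle\le\sum_{x,y}\|\hat b_y\Phi_x\|^2\le Q_{N-2}.
$$

For the term with one contraction, define $\Theta_{\mathbf r\alpha\beta}=\sum_fT^*_{f,\alpha\beta}\Phi_{\mathbf rf}$, so that $\int d^3r\sum_{\alpha\beta}\|\Theta_{\mathbf r\alpha\beta}\|^2\le p$. With $\varrho'=\varrho(\mathbf r')$, this term is

$$
J=2\int d^3r\,d^3r'\sqrt{\varrho\varrho'}\sum_{\alpha\beta\gamma\delta}G_{\alpha\gamma}(\mathbf r-\mathbf r')\,\langle\hat a_{\mathbf r'\delta}\Theta_{\mathbf r\alpha\beta},\,\hat a_{\mathbf r\beta}\Theta_{\mathbf r'\gamma\delta}\rangle.
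$$

Set $Z(\mathbf r,\mathbf r')^2=\sum_{\alpha\beta\delta}\|\hat a_{\mathbf r'\delta}\Theta_{\mathbf r\alpha\beta}\|^2$. The sum over indices is at most $\|G\|\,Z(\mathbf r,\mathbf r')Z(\mathbf r',\mathbf r)$ in modulus. Using $2ab\le a^2+b^2$ and $\|G(-\mathbf s)\|=\|G(\mathbf s)\|$, we find

$$
|J|\le2\int d^3r\,d^3r'\,\varrho'\,\|G(\mathbf r-\mathbf r')\|\,Z(\mathbf r,\mathbf r')^2\le2(N-2)\,p\mu,
$$

$$
\mu=\sup_{\mathbf r}\left\|\int d^3r'\,\varrho'\,\|G(\mathbf r-\mathbf r')\|\,P_{\mathbf r'}\right\|.
$$

The last step uses that $\sum_\delta\hat a^\dagger_{\mathbf r'\delta}\hat a_{\mathbf r'\delta}$ is the second quantization of $P_{\mathbf r'}$.

On a ball of radius $s$, the density is at most $e$ times a Gaussian of peak $\varrho_0$ and radius $s$ with the same center. Equation (A4) therefore gives $\|\int_{\rm ball}\varrho' P_{\mathbf r'}\|\le C\varrho_0\min(s,R)/k^2$. By Eq. (A3), $\|G(\mathbf s)\|\le C\sum_{j\ge0}2^{-j}\,\mathbb 1[ks\le2^j]$. Consequently,

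$$
p\mu\le CY_0\sum_{j\ge0}2^{-j}\min(2^j,kR)\le CY_0\ln(kR).
$$

Altogether, $Q_N\le Q_{N-2}+Q_2+2(N-2)p\mu$. Iterating from $Q_0=Q_1=0$ proves Eq. (8).

*Proof of Eqs. (9)–(11).—* The lower bound in Eq. (9) holds by definition. For the upper bound we use the maximal-overlap argument of Jeronimo, Wu and Xu [18]. Their estimate depends on the dimension of the one-particle space. Here Eq. (A4) replaces that dependence.

Restrict the one-photon space to finitely many partial waves. The bounds will not depend on this cutoff, so it can be removed at the end. Let $\Psi$ be a top eigenvector of the restricted $\hat Y$, with eigenvalue $Q$. Choose a unit vector $v$ that maximizes $|\langle v^{\otimes N},\Psi\rangle|$, and scale $\Psi$ so that this overlap equals 1. Let $\Xi$ be the symmetric two-photon tensor obtained by contracting $\Psi$ with $v^{\otimes(N-2)}$.

For a unit vector $w\perp v$ and complex $z$, comparison with $v+z^*w$ gives

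$$
\left|1+Nz\langle w\otimes v,\Xi\rangle+\tbinom N2z^2\langle w\otimes w,\Xi\rangle+O(|z|^3)\right|\le(1+|z|^2)^{N/2}.
$$

The phase of $z$ is free, so $\langle w\otimes v,\Xi\rangle=0$ and $|\langle w\otimes w,\Xi\rangle|\le1/(N-1)$. Thus $\Xi=v\otimes v+\Xi'$, where $\Xi'$ is a symmetric matrix supported on $v^\perp$. By Takagi's factorization, its operator norm is at most $1/(N-1)$. The eigenvalue equation now gives

$$
Q=\langle v^{\otimes N},\hat Y\Psi\rangle=\tbinom N2\langle h(v\otimes v),\Xi\rangle\le C_N+\frac N2\,\|h(v\otimes v)\|_1, \tag{C1}
$$

where $\|\cdot\|_1$ is the trace norm of a two-photon tensor regarded as a matrix.

The tensor $W(A_{\mathbf r}v\otimes A_{\mathbf r}v)$ is a $dM\times dM$ matrix with Hilbert–Schmidt norm at most $pI_v(\mathbf r)$. Since $A_{\mathbf r}^\dagger$ is an isometry,

$$
\|h(v\otimes v)\|_1\le\sqrt{dM}\,p\int\varrho I_v\le\sqrt{dM}\,p\mathcal L.
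$$

Together with Eq. (A4), this proves Eq. (9).

The upper bound in Eq. (10) follows from Eq. (9) and the lower bound on $C_2/Y_0$. The lower bound follows from Eq. (5) and $Q_N/C_N\ge\max\{1,Q_2/(NY_0)\}$.

For Eq. (11), replace $W$ by $p$ times the identity on symmetric tensors, which can only increase the yield. The local tensor then has rank one, so the factor $\sqrt{dM}$ disappears, and Eq. (3) still applies. Hence $Q_N\le\binom N2Y_0+\frac N2p\mathcal L$. Because $\hat Y$ conserves photon number, averaging over $N$ gives Eq. (11).

## D. Multipole channels and higher orders

*Selection rule.—* The electric vector harmonics are proportional to $\nabla_{\mathbf n}Y_{\ell m}$. By the Wigner–Eckart and addition theorems, absorption of the plane wave $(\mathbf n,\mathbf e)$ from an $s$ orbital creates an angular function proportional to

$$
\mathbf e\cdot\nabla_{\mathbf n}P_\ell(\mathbf n\cdot\hat{\mathbf x})=(\mathbf e\cdot\hat{\mathbf x})\,P_\ell'(\mathbf n\cdot\hat{\mathbf x}).
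$$

The dipole step multiplies it by $\mathbf e'\cdot\hat{\mathbf x}$. The ionization amplitudes are the projections onto angular momenta $\ell\pm1$, weighted by radial integrals. For $M=1$, both orders of absorption have the same temporal factor. Adding them and using $P_\ell'(-t)=(-1)^{\ell-1}P_\ell'(t)$ gives Eq. (12).

For even $\ell$ it follows that $\Lambda=0$, and so $Q_N/C_N\le Q_2/C_2=O(1)$.

For odd $\ell$, sum Eq. (12) over two real orthogonal polarizations with $\mathbf e=\mathbf e'$. With $t=\mathbf n\cdot\hat{\mathbf x}$, the result is proportional to

$$
(1-t^2)P_\ell'(t)=\frac{\ell(\ell+1)}{2\ell+1}\left[P_{\ell-1}(t)-P_{\ell+1}(t)\right].
$$

Both continua are reached, so $\Lambda>0$ whenever $W\ne0$.

*Ionization by $n\ge3$ photons.—* Equation (2) becomes a sum over $n$-tuples of photons, with a nonzero local matrix of norm $p_n$. Let $\sigma$ be the surface measure of the unit sphere. The argument leading to Eq. (B1) bounds the $n$-photon operator by

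$$
p_n\varrho_0\,m^n(2\pi)^3k^{-3}\,\|\sigma^{*n}\|_\infty.
$$

By Eq. (4) and Newton's shell theorem, $\sigma^{*3}(\mathbf x)\le\int d\mathbf n\,2\pi/|\mathbf x-\mathbf n|\le8\pi^2$. Hence $\|\sigma^{*n}\|_\infty\le8\pi^2(4\pi)^{n-3}$. The quantum yield is thus at most $\binom Nn$ times a constant independent of $R$. The classical optimum is $\binom Nn$ times a positive nondecreasing function of $R$, so their ratio is bounded.

## E. Yields of specific two-photon amplitudes

Here $d=3$ and $M=1$. For unpolarized atoms, $W$ has an eigenvalue $p_0$ on scalar tensors and an eigenvalue $p_2$ on traceless symmetric tensors. Therefore $p_y=(p_0+2p_2)/3\ge p/3$.

*The entangled pairs of Ref. [9].—* Consider any pair supported on $k_z>0$, with $\langle k_y^2\rangle=\Delta^2$ for each photon. Let $\chi=(1+k_y^2/\Delta^2)^{-1}$. Its integral over the forward hemisphere is at most $\pi^2\Delta/k$.

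The weighted Cauchy–Schwarz inequality and Eq. (A2) give $P_{\mathbf r}\le m(\pi^2\Delta/k)\,\chi^{-1}$ on forward states. We apply this to one photon and Eq. (A4) to the other. Since $\langle\chi^{-1}\rangle=2$,

$$
Y\le\frac{3\pi\Delta}{4k}\,p\mathcal L\le\frac{\sqrt\pi}2\,R\Delta\,Y_0.
$$

In Ref. [9], the dependence on $k_y$ is set by a Gaussian filter with $\Omega_y=50\ \mu$m, so $\Delta\le1/(\sqrt2\,\Omega_y)$. For $R=100\ \mu$m this gives $Y<1.3\,Y_0$.

*The Gaussian reference.—* Take $v\propto e^{-k^2\Omega^2n_\perp^2/2}\,\mathbf e_y$ with $\Omega=R/2$. The cloud is much shorter than the Rayleigh length, so to leading order $I_v=3e^{-r_\perp^2/\Omega^2}/(2k^2\Omega^2)$. Then

$$
Y=p_y\int\varrho I_v^2=\frac{16}{9\sqrt\pi}\,\frac{p_y}{p}\,\frac{Y_0}{kR}.
$$

*The two-sided film.—* We use the downconversion model of Ref. [9] with a circular pump, without the $k_y$ filter and without the restriction to $k_z>0$. For film thickness $L\ll1/k$, the phase-matching factor equals 1 for all four combinations of forward and backward emission. To leading order in $\theta_0$ and $1/(k\Omega_p\theta_0)$, the normalized amplitude inside the two cones is

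$$
F=\frac{k\Omega_p}{2\pi\theta_0}\,e^{-\Omega_p^2K_\perp^2/2}\,\mathbf e_y\otimes\mathbf e_y.
$$

Let photon 1 travel forward and photon 2 backward, and set $\mathbf t=(\mathbf n_{1\perp}-\mathbf n_{2\perp})/2$. Then $K_z=-\mathbf K_\perp\cdot\mathbf t$. Integrating over $\mathbf K_\perp$ and adding the exchanged term gives the local amplitude

$$
\psi(\mathbf r)=\frac{3\theta_0}{4k\Omega_p}\left\langle e^{-|\mathbf r_\perp-z\mathbf t|^2/2\Omega_p^2}\right\rangle_{\mathbf t},
$$

where $\mathbf t$ is uniform on a disk of radius $\theta_0$. The mean inverse distance between two points of this disk is $16/(3\pi\theta_0)$. Gaussian integration therefore yields

$$
\int d^3r\,|\psi|^2=\frac{9\theta_0^2}{16k^2\Omega_p^2}\;2\pi^{3/2}\Omega_p^3\left\langle\frac1{|\mathbf t-\mathbf t'|}\right\rangle=\frac{6\sqrt\pi\,\theta_0\Omega_p}{k^2}.
$$

Multiplication by $p_y\varrho_0/Y_0$ gives Eq. (13). The copropagating pairs have $K_z\simeq\pm2k$. By Parseval's identity, they add a nonnegative contribution and do not interfere with this one.
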